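\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\overline{M}}
\newcommand{\LM}{\overline{LM}}
\newcommand{\mcal}{\mathcal}
\newcommand{\dashto}{\dashrightarrow}
\newcommand{\lto}{\longrightarrow}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title[Finite generation and weighted pointed curves]{Finite generation and moduli of weighted pointed rational curves}
\author{Claude}
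\date{Autonomous unpublished manuscript}

\begin{abstract}
Hassett's moduli spaces of weighted pointed rational curves are Mori Dream Spaces when there are at most six markings, and by a recent theorem of Braun, the space $\M_{0,7}$ is not. We determine, for arbitrary weights, which Hassett spaces with seven markings are Mori Dream Spaces and which are of Fano type. We deduce the classification of Mori Dream Spaces among all Hassett spaces with two markings of weight one. In particular, the blowup of the Losev--Manin space $\LM_n$ at a general point is a Mori Dream Space exactly when $n\leq7$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two compactifications of the moduli space of $n$ points on the projective line lie at opposite extremes of birational geometry. The Losev--Manin space $\LM_n$ is toric, so its Cox ring is a polynomial ring. The space $\M_{0,n}$ of stable curves has a finitely generated Cox ring only when $n\leq6$.

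Both belong to the family constructed by Hassett \cite{Has03}. For rational weights $0<w_1\leq\dots\leq w_n\leq1$ with $\sum w_i>2$, call a set $I\subseteq\{1,\dots,n\}$ \emph{light} if $\sum_{i\in I}w_i\leq1$. The Hassett space $\M_{0,w}$ is a smooth projective variety which parametrises weighted stable rational curves, on which a set of markings may coincide when it is light. It receives a birational morphism from $\M_{0,n}$.

In this paper we locate the point in this family at which finite generation is lost. We do so for all weights when $n=7$, the first case in which the question arises, and for all $n$ when the space lies between $\M_{0,n}$ and $\LM_n$. We write $246$ for the set $\{2,4,6\}$, and similarly for other sets. Our main result is the following.

\begin{thm}\label{thm:main}
Let $w=(w_1\leq\dots\leq w_7)$ be weights as above. Over $\C$, the variety $\M_{0,w}$ is a Mori Dream Space if and only if at least one of the following holds:
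\begin{enumerate}
\item $1234$ is light,
\item $246$ is light,
\item $237$ is light, and so is one of $147$, $156$, $345$,
\item $237$, $146$ and $245$ are light,
\item $167$ is light, and so is one of $236$, $245$.
\end{enumerate}
\end{thm}

The list comes from the \emph{odd graph}, whose vertices are the $35$ triples in $\{1,\dots,7\}$, two triples being joined when they are disjoint. Each triple $T$ labels a boundary divisor $B_T$ of $\M_{0,7}$. The Fano type property can be read off directly from this graph.

\begin{thm}\label{thm:fano}
Let $\M_{0,7}\dashto Z$ be a birational contraction to a $\Q$-factorial projective variety which contracts only boundary divisors, and let $\mcal S$ be the set of triples $T$ such that $B_T$ is contracted.

Then $Z$ is of Fano type if and only if the adjacency matrix of the subgraph of the odd graph induced on $\mcal S$ has an eigenvalue larger than $2$.
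\end{thm}

The Hassett space which comes immediately after $\LM_n$ is the blowup $\Bl_e\LM_n$ at the identity of the torus. It has a special place in the subject: Castravet and Tevelev \cite[Theorem 1.1]{CT15} proved that the Mori dream property passes from $\Bl_e\LM_{n+1}$ to $\M_{0,n}$, and from $\M_{0,n}$ to $\Bl_e\LM_n$. Given what is known about $\M_{0,n}$, this decides the question for $\Bl_e\LM_n$ except when $n=7$. For that fourfold, a description of the effective cone was conjectured in \cite{DJ22}. We show that it is of Fano type, as part of the following statement.

\begin{cor}\label{cor:LM}
Assume that $w_{n-1}=w_n=1$. Then $\M_{0,w}$ is a Mori Dream Space if and only if
\begin{enumerate}
\item $n\leq6$, or
\item $n=7$ and $w_1+w_2+w_3+w_4\leq1$, or
\item $n\geq8$ and $w_1+\dots+w_{n-2}\leq1$.
\end{enumerate}
When $n=7$, it is of Fano type if and only if $w_1+w_2+w_3+w_5\leq1$. In particular, $\Bl_e\LM_n$ is a Mori Dream Space if and only if $n\leq7$.
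\end{cor}

These results continue a long line of work. Hu and Keel \cite{HK00} asked whether $\M_{0,n}$ is a Mori Dream Space. The answer was shown to be negative for $n\geq134$ in \cite{CT15}, for $n\geq13$ in \cite{GK16}, for $n\geq10$ in \cite{HKL18}, for $n\geq8$ in \cite{Mul25}, and finally for $n=7$ by Braun \cite{Bra26}. In the positive direction, log Fano structures on some Hassett spaces come from \cite{AM16}, and the effective cone for the weights $(\frac13,\dots,\frac13,1)$ on seven markings was computed in \cite{DJ22}.

Our main tool is Braun's theorem that a triple cover of $\M_{0,7}$ is birational to the Hilbert square of a K3 surface; one step of that identification is due to Mukai. It equips the Picard group of $\M_{0,7}$, taken modulo $21$ boundary divisors, with a hyperbolic quadratic form. We compute this form, and we show that it alone decides whether a contraction is a Mori Dream Space. The resulting problem resembles those treated by Vinberg for K3 surfaces \cite{Vin83}.

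Besides \cite{Bra26}, we rely on one other recent preprint: the log abundance theorem of \cite{OAI26}, in dimension at most four. It is needed only for those Mori Dream Spaces in Theorem \ref{thm:main} which are not of Fano type. Remark \ref{rem:direct} gives a short proof for $\Bl_e\LM_7$ that uses neither preprint. We do not obtain a classification for arbitrary weights when $n\geq8$.

The paper is arranged as follows. Section \ref{sec:prelim} collects the results we quote, and gives a criterion for a Calabi--Yau pair to be a Mori Dream Space. In Section \ref{sec:odd} we compute the quadratic form and prove Theorem \ref{thm:fano}. Section \ref{sec:criteria} contains two tests for finite generation. We apply them in Section \ref{sec:classification}, where we prove Theorem \ref{thm:main} and Corollary \ref{cor:LM}.

\section{Preliminary results}\label{sec:prelim}

All varieties are normal, projective and defined over $\C$. We denote by $\Eff(Z)\subseteq N^1(Z)_\R$ the convex cone spanned by the classes of effective divisors; we do not take its closure. A convex cone is \emph{finitely generated} if it is spanned by finitely many vectors, and it may contain lines. A variety $Z$ is of \emph{Fano type} if there is a klt pair $(Z,\Delta)$ with $-(K_Z+\Delta)$ ample. A $\Q$-factorial variety of Fano type is a Mori Dream Space by \cite[Corollary 1.3.2]{BCHM}.

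\subsection*{Boundary divisors}

The boundary of $\M_{0,n}$ is a simple normal crossings divisor. Its components $B_I=B_{I^c}$, where $2\leq|I|\leq n-2$, generate the Picard group \cite{Kee92}. The reduction morphism $\M_{0,n}\lto\M_{0,w}$ contracts exactly the divisors $B_I$ with $I$ light and $|I|\geq3$, see \cite[\S4]{Has03}.

Throughout the paper we set $X=\M_{0,7}$. Its Picard group is free of rank $42$. The boundary consists of $21$ divisors $B_{ij}\simeq\M_{0,6}$ and $35$ divisors $B_T$ indexed by triples. For distinct triples $T$ and $T'$, the divisors $B_T$ and $B_{T'}$ meet only if $T\cap T'=\emptyset$. With $B=\sum B_{ij}$ we have
$$3K_X+B\sim0,$$
see for instance \cite[\S2]{Bra26}, and the pair $(X,\frac13B)$ is klt.

\subsection*{Adjoint rings}

For $\Q$-divisors $D_1,\dots,D_r$ on $Z$ we write
$$R(Z;D_1,\dots,D_r)=\bigoplus_{(n_1,\dots,n_r)\in\N^r}H^0(Z,n_1D_1+\dots+n_rD_r).$$
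Finite generation of this ring is unaffected if each $D_i$ is replaced by a divisor which is $\Q$-linearly equivalent to a positive rational multiple of $D_i$.

\begin{thm}\label{thm:adjoint}
Let $Z$ be a $\Q$-factorial fourfold, and let $\Delta_1,\dots,\Delta_r$ be $\Q$-divisors such that the pairs $(Z,\Delta_i)$ are klt. Then the ring $R(Z;K_Z+\Delta_1,\dots,K_Z+\Delta_r)$ is finitely generated.
\end{thm}

\begin{proof}
After passing to a log resolution, this follows from the existence of good minimal models by \cite[Theorem 8.10]{DHP13}; see also \cite{SC11}. In dimension at most four, pseudo-effective klt pairs have log terminal models by \cite{Sho09}. These models are good by \cite{OAI26}, which states that a nef log canonical divisor of a projective log canonical pair with rational boundary is semiample. The case of real boundaries reduces to this by \cite[Proposition 3.2]{Bir11}.
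\end{proof}

On a Calabi--Yau pair, a small multiple of an effective divisor is an adjoint divisor. This is a well known source of finite generation, cf.\ \cite[Corollary 3.7]{KKL}. In the next lemma we use that the same is true of the negatives of the components of the boundary.

\begin{lem}\label{lem:CY}
Let $(Z,\Delta)$ be a $\Q$-factorial klt pair of dimension four such that $K_Z+\Delta\sim_\Q0$ and $\Pic(Z)_\Q=N^1(Z)_\Q$. Let $V\subseteq N^1(Z)_\R$ be the subspace spanned by the components of $\Delta$, and let $\mcal C$ be the image of $\Eff(Z)$ in $N^1(Z)_\R/V$. Then:
\begin{enumerate}
\item $Z$ is of Fano type if and only if $\mcal C=N^1(Z)_\R/V$,
\item $Z$ is a Mori Dream Space if and only if $\mcal C$ is finitely generated.
\end{enumerate}
\end{lem}

\begin{proof}
Both conditions in (1) are equivalent to the bigness of $\Delta$. Indeed, if $Z$ is of Fano type, then $\Delta\sim_\Q-K_Z$ is big. If $\mcal C$ is the whole space and $A$ is ample, then $-A\in\Eff(Z)+V$, so $m\Delta-A\in\Eff(Z)$ for $m\gg0$. Conversely, let $\Delta\sim_\Q A+E$ with $A$ ample and $E\geq0$. Then $(Z,(1-\varepsilon)\Delta+\varepsilon E)$ is a klt log Fano pair for $0<\varepsilon\ll1$. Moreover, $V$ meets the interior of $\Eff(Z)$, so $\mcal C$ is the whole space.

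The effective cone of a Mori Dream Space is finitely generated, which gives one implication in (2). For the other, let $G_1,\dots,G_r$ be a list consisting of prime divisors whose images span $\mcal C$, of the components of $\Delta$, and of the negatives of these components. Then $\Eff(Z)\subseteq\sum\R_+G_i$. For a small rational $\varepsilon>0$, each $\Delta_i=\Delta+\varepsilon G_i$ is effective, the pair $(Z,\Delta_i)$ is klt, and $K_Z+\Delta_i\sim_\Q\varepsilon G_i$. Hence $R(Z;G_1,\dots,G_r)$ is finitely generated by Theorem \ref{thm:adjoint}.

Let $\Lambda$ be a group of Cartier divisors freely generated by a basis of $\Pic(Z)_\Q$, and let $\mathfrak R=\bigoplus_{D\in\Lambda}H^0(Z,D)$. Replacing the $G_i$ by divisors linearly equivalent to their multiples, we may assume that $G_i\in\Lambda$. Every homogeneous element of $\mathfrak R$ then has a power in the image of $R(Z;G_1,\dots,G_r)$. Since $\mathfrak R$ is a domain whose fraction field is finitely generated, finiteness of integral closure shows that $\mathfrak R$ is finitely generated. We conclude by \cite[Proposition 2.9]{HK00}.
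\end{proof}

\subsection*{Hilbert squares of K3 surfaces}

Let $Y=S^{[2]}$ be the Hilbert square of a projective K3 surface, with holomorphic symplectic form $\omega$. The Beauville--Bogomolov form $q$ makes $\Pic(Y)$ an even hyperbolic lattice, isometric to $\Pic(S)\oplus\langle-2\rangle$. There is a constant $c_0>0$ such that
\begin{equation}\label{equ:BB}
q(D,D')=c_0\int_Y D\cdot D'\cdot\omega\bar\omega
\end{equation}
for all divisors $D$ and $D'$, see \cite{Bea83}. We write $q(x)=q(x,x)$, and a \emph{root} is a class $e\in\Pic(Y)$ with $q(e)=-2$.

Let $\mcal P\subseteq N^1(Y)_\R$ be the closure of the component of $\{q>0\}$ which contains the ample cone. This cone is self-dual. Two nonzero vectors in $\mcal P$ are orthogonal only if they are isotropic and proportional.

\begin{thm}\label{thm:HK}
With this notation:
\begin{enumerate}
\item $q(D,D')\geq0$ for distinct prime divisors $D$ and $D'$, and $q(D,A)>0$ if $A$ is ample,
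\item every class in the interior of $\mcal P$ is big,
\item the class of a prime divisor $D$ with $q(D)<0$ is a positive multiple of a root,
\item if $e$ is a root, then $e$ or $-e$ belongs to $\Eff(Y)$,
\item birational self-maps of $Y$ are isomorphisms in codimension $1$, and they act on $\Pic(Y)$ by isometries.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[\S4]{Bou04} and \cite{Huy99} for (1), (2) and (5). For (3) and (4), see \cite[Theorems 1.2 and 1.11]{Mar13}.
\end{proof}

We call the roots in (3) \emph{exceptional}.

\section{The odd graph}\label{sec:odd}

In this section we translate our problem into one about a hyperbolic lattice of rank $21$. Let $p\colon X'\lto X$ be the cyclic triple cover branched along $B\sim-3K_X$, and let $R_{ij}\simeq B_{ij}$ be its ramification divisors. The following is \cite[Theorems 3.1 and 4.1, Lemma 5.1]{Bra26}.

\begin{thm}\label{thm:braun}
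Let $S$ be the K3 surface whose Picard lattice has rank $20$ and discriminant $3$, and let $Y=S^{[2]}$. Then there is a birational map $Y\dashto X'$ which identifies the prime divisors on $Y$ with the prime divisors on $X'$ other than the $R_{ij}$.
\end{thm}

From now on $Y$ denotes this fourfold, and $N=N^1(Y)_\R$. The lattice $\Pic(Y)$ has rank $21$ and discriminant $6$. For a divisor $D$ on $X$, let $\pi^*D$ be the strict transform of $p^*D$ on $Y$. This operation preserves principal divisors.

\begin{lem}\label{lem:pullback}
The map $\pi^*\colon N^1(X)_\R\lto N$ is surjective, its kernel is spanned by the $B_{ij}$, and $\pi^*\Eff(X)=\Eff(Y)$. If $D$ is a prime divisor on $X$ with $q(\pi^*D)<0$, then $\pi^*D$ is prime.
\end{lem}

\begin{proof}
Clearly $\pi^*B_{ij}=0$. If $\pi^*D\sim0$, then $p^*D$ is linearly equivalent to a combination of the $R_{ij}$, and pushing forward to $X$ gives the claim about the kernel. Hence the image has dimension at least $42-21$, and $\pi^*$ is surjective.

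It follows that the Galois group of $p$ acts trivially on $N$. Let $D$ be a prime divisor on $X$ not contained in $B$. Then $\pi^*D$ is either prime, or a sum of three conjugate prime divisors with the same class. Every prime divisor on $Y$ occurs in this way, so $\pi^*\Eff(X)=\Eff(Y)$. In the second case, $q(\pi^*D)\geq0$ by Theorem \ref{thm:HK}(1).
\end{proof}

\begin{lem}\label{lem:disjoint}
If $D$ and $D'$ are disjoint prime divisors on $X$, then $q(\pi^*D,\pi^*D')=0$.
\end{lem}

\begin{proof}
Let $(f,g)\colon W\lto X'\times Y$ be a resolution of the map in Theorem \ref{thm:braun}, and let $\theta\in H^4(W,\C)$ be the class of $g^*(\omega\bar\omega)$. Over a point of $B$, the variety $X'$ has a local equation $z^3=x_1\cdots x_k$, so it has quotient singularities. Therefore the class of the holomorphic form $g^*\omega$ is pulled back from $H^2(X',\C)$ by \cite[\S1]{Ste77}, and $\theta$ is pulled back from $H^4(X',\C)$.

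The divisor $f^*p^*D-g^*\pi^*D$ is $g$-exceptional. We claim that each of its components $E$ satisfies $E\cdot f^*p^*D'\cdot\theta=0$. If $E$ is $f$-exceptional, this follows from the projection formula. Otherwise $E$ is birational to some $R_{ij}$, hence rational, and $g^*\omega$ pulls back to zero on a resolution of $E$. This proves the claim. Since $D\cap D'=\emptyset$, we obtain
$$0=f^*p^*D\cdot f^*p^*D'\cdot\theta=g^*\pi^*D\cdot f^*p^*D'\cdot\theta=\int_Y\pi^*D\cdot\pi^*D'\cdot\omega\bar\omega,$$
and we conclude by \eqref{equ:BB}.
\end{proof}

\begin{thm}\label{thm:gram}
For every triple $T$, the divisor $\pi^*B_T$ is prime, and its class is a positive multiple of a root $e_T$. The roots $e_T$ span $N$, and for $T\neq T'$ we have
$$q(e_T,e_{T'})=\begin{cases}1&\text{if }T\cap T'=\emptyset,\\0&\text{otherwise.}\end{cases}$$
\end{thm}

\begin{proof}
The classes $b_T=\pi^*B_T$ span $N$ by Lemma \ref{lem:pullback}. Every permutation of the markings preserves $B$, so it lifts to $X'$ and induces a birational self-map of $Y$. By Theorem \ref{thm:HK}(5), there are numbers $c$ and $d$ such that $q(b_T)=d$ for all $T$, and $q(b_T,b_{T'})=c$ for all disjoint $T$ and $T'$. We have $c\geq0$ by Theorem \ref{thm:HK}(1), and the remaining products vanish by Lemma \ref{lem:disjoint}.

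The fibres of the map $X\lto\M_{0,4}$ which remembers the first four markings are linearly equivalent. This gives
$$\sum_{a=5}^7(b_{12a}+b_{34a})=\sum_{a=5}^7(b_{13a}+b_{24a}).$$
Each triple on the left meets each triple on the right, so this class is isotropic. The triples on the left form a hexagon in the odd graph, hence $6d+12c=0$. Since $q\neq0$, we have $d=-2c<0$. The result follows from Lemma \ref{lem:pullback} and Theorem \ref{thm:HK}(3).
\end{proof}

\begin{dfn}
For a set of triples $\mcal S$, let $\langle\mcal S\rangle\subseteq N$ be the subspace spanned by the roots $e_T$ with $T\in\mcal S$, and let $\mcal S^\perp$ be its orthogonal complement. We denote by $\mcal C_{\mcal S}$ the image of $\Eff(Y)$ in $N/\langle\mcal S\rangle$.
\end{dfn}

If $\mcal S\subseteq\mcal S'$ and $\mcal C_{\mcal S}$ is finitely generated, then so is $\mcal C_{\mcal S'}$. We use this without further mention.

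\begin{cor}\label{cor:reduction}
Let $Z$ and $\mcal S$ be as in Theorem \ref{thm:fano}. Then $Z$ is of Fano type if and only if $\mcal C_{\mcal S}=N/\langle\mcal S\rangle$, and $Z$ is a Mori Dream Space if and only if $\mcal C_{\mcal S}$ is finitely generated.
\end{cor}

\begin{proof}
Let $\Delta$ be the pushforward of $\frac13B$ to $Z$. Then $K_Z+\Delta\sim_\Q0$, and $(Z,\Delta)$ is klt because it is crepant to $(X,\frac13B)$. As $Z$ is rational, we have $\Pic(Z)_\Q=N^1(Z)_\Q$. Lemma \ref{lem:pullback} identifies the space $N^1(Z)_\R/V$ in Lemma \ref{lem:CY} with $N/\langle\mcal S\rangle$, and the cone $\mcal C$ with $\mcal C_{\mcal S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
Let $\mathbf A$ be the adjacency matrix in question. By Theorem \ref{thm:gram}, the Gram matrix of the roots $e_T$ with $T\in\mcal S$ is $\mathbf A-2\mathbf I$.

Assume that the largest eigenvalue of $\mathbf A$ exceeds $2$. An eigenvector with non-negative entries gives an effective class $y\in\langle\mcal S\rangle$ with $q(y)>0$. This class is big by Theorem \ref{thm:HK}(2), hence $\mcal C_{\mcal S}=N/\langle\mcal S\rangle$.

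Conversely, assume that $\mcal C_{\mcal S}=N/\langle\mcal S\rangle$. Then there are an ample divisor $A$ and an effective $\R$-divisor $E$ such that $A+E\equiv G$, where $G=\sum_{T\in\mcal S}c_T\pi^*B_T$. Moving the negative terms to the left and cancelling, we may assume that $G\geq0$, and that $G$ and $E$ have no common components. Then $G\neq0$, and $q(G)=q(G,A)+q(G,E)>0$ by Theorem \ref{thm:HK}(1). Thus $\mathbf A$ has an eigenvalue larger than $2$. We conclude by Corollary \ref{cor:reduction}.
\end{proof}

\section{Testing for finite generation}\label{sec:criteria}

In this section we give one condition which implies that $\mcal C_{\mcal S}$ is finitely generated, and one which implies that it is not. We then introduce coordinates in which these conditions can be checked.

For $x\in N$ we write $x_T=q(x,e_T)$, and we set
$$\mcal K_{\mcal S}=\{x\in\mcal S^\perp\mid x_T\geq0\text{ for all triples }T\}.$$
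Let $\eta$ be the sum of all the $e_T$. Every vertex of the odd graph has four neighbours, so $\eta_T=2$ for all $T$. Hence $\eta$ lies in the interior of $\mcal P$, and it pairs non-negatively with $\Eff(Y)$ by Theorem \ref{thm:HK}(1).

\subsection*{A sufficient condition}

\begin{lem}\label{lem:yes}
Let $r_1,\dots,r_k\in\Eff(Y)$, where possibly $k=0$. Assume that $q(x)\geq0$ for every $x\in\mcal K_{\mcal S}$ such that $q(x,r_j)\geq0$ for all $j$. Then $\mcal C_{\mcal S}$ is finitely generated.
\end{lem}

\begin{proof}
Choose a finite set $\mcal D$ of prime divisors which contains all the $\pi^*B_T$ and spans a cone containing all the $r_j$. Set $\Pi=\langle\mcal S\rangle+\sum_{D\in\mcal D}\R_+D$. It suffices to show that $\Eff(Y)\subseteq\Pi$.

Every $x$ in the dual cone $\Pi^\vee$ satisfies $q(x)\geq0$ and $q(x,\eta)\geq0$. Thus $\Pi^\vee\subseteq\mcal P$, and by duality $\mcal P\subseteq\Pi$. Fix $x\in\Pi^\vee$. Since $x\in\Pi$, we can write $x+G^-=G^+$ in $N$, where $G^+$ and $G^-$ are effective combinations of elements of $\mcal D$ without common components, and $G^-\in\langle\mcal S\rangle$.

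We have $q(x,G^-)=0$, so $q(G^-)=q(G^+,G^-)\geq0$ and $G^-\in\mcal P$. Hence either $G^-=0$, or $x$ is a non-negative multiple of $G^-$. In both cases $x$ is a non-negative combination of elements of $\mcal D$, and so $q(x,D)\geq0$ for every prime divisor $D\notin\mcal D$. The same inequality holds for $D\in\mcal D$ by the choice of $x$. Therefore $\Eff(Y)\subseteq\Pi^{\vee\vee}=\Pi$.
\end{proof}

\subsection*{Isotropic classes}

Let $\Gamma$ be an induced subgraph of the odd graph which is an extended Dynkin diagram. Set $F_\Gamma=\sum_{T\in\Gamma}m_Te_T$, where the positive integers $m_T$ are the usual multiplicities. Then $F_\Gamma$ is a nonzero isotropic class in $\mcal P$, and it is orthogonal to $e_T$ for $T\in\Gamma$. Theorem \ref{thm:HK}(1) and the properties of $\mcal P$ give:
\begin{enumerate}
\item[(i)] $F_\Gamma$ pairs non-negatively with $\Eff(Y)$,
\item[(ii)] an exceptional root orthogonal to $F_\Gamma$ is either one of the $e_T$ with $T\in\Gamma$, or it is orthogonal to all of them,
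\item[(iii)] if $\Gamma'$ is another such diagram, disjoint from $\Gamma$ and not joined to it by an edge, then $F_{\Gamma'}$ is a positive multiple of $F_\Gamma$.
\end{enumerate}

\begin{exa}\label{exa:star}
A triple $A$ and its four neighbours form a diagram $\widetilde D_4$. For each of the three partitions $A^c=\{i,j\}\cup\{k,l\}$, the triples $aij$ and $akl$ with $a\in A$ form a hexagon. There are no edges between these four diagrams. Applying (iii) and pairing with $\eta$, we get
\begin{equation}\label{equ:star}
2e_A+\sum_{T\cap A=\emptyset}e_T=\sum_{a\in A}(e_{aij}+e_{akl}).
\end{equation}
Let $F$ be this class. The $23$ roots in the four diagrams span a space of dimension $1+4+3\cdot5=20$, hence they span $F^\perp$.
\end{exa}

The hypothesis of the next lemma is the analogue of an elliptic surface having positive Mordell--Weil rank.

\begin{lem}\label{lem:no}
Let $F=F_\Gamma$ be as above, and assume that $F\in\mcal S^\perp$. If the exceptional roots orthogonal to $F$ do not span $F^\perp$, then $\mcal C_{\mcal S}$ is not finitely generated.
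\end{lem}

\begin{proof}
Let $U$ be the span of these roots. Then $F\in U\subsetneq F^\perp$ and $\langle\mcal S\rangle\subseteq U$. Pick $v\in U^\perp\setminus\R F$. As $v\in F^\perp$, we have $q(v)<0$. A prime divisor orthogonal to $F$ either has negative square or is proportional to $F$, so it is also orthogonal to $v$.

Assume that $\mcal C_{\mcal S}$ is finitely generated. It is then spanned by the images of finitely many prime divisors. For $0<\varepsilon\ll1$, the class $x=F+\varepsilon v\in\mcal S^\perp$ pairs non-negatively with each of them, and hence with $\Eff(Y)$. Then $x\in\mcal P$ by Theorem \ref{thm:HK}(2) and self-duality. But $q(x)=\varepsilon^2q(v)<0$, a contradiction.
\end{proof}

\subsection*{Magic squares}

Let $\mcal S_0$ be the set of the $13$ triples which contain at least two elements of $\{1,2,3\}$. The corresponding roots are pairwise orthogonal, so $\dim\mcal S_0^\perp=8$.

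Let $\mcal M$ be the $8$-dimensional space of pairs $(t,d)$, where $d=(d_5,d_6,d_7)\in\R^3$, and $t=(t_{il})$ is a real matrix with rows $i\in\{1,2,3\}$ and columns $l\in\{5,6,7\}$, all of whose rows and columns have the same sum $\sigma$. We give $\mcal M$ the non-degenerate quadratic form
\begin{equation}\label{equ:magic}
\frac23\Big(2\sigma^2-\sum t_{il}^2-3\sum d_l^2\Big).
\end{equation}

\begin{lem}\label{lem:magic}
There is an isometry $\mcal S_0^\perp\simeq\mcal M$ under which
$$x_{i4l}=t_{il}-d_l\quad\text{and}\quad x_{imn}=t_{il}+d_l,$$
where $i\in\{1,2,3\}$ and $\{l,m,n\}=\{5,6,7\}$. The cone $\mcal K_{\mcal S_0}$ is given by the inequalities $t_{il}\geq|d_l|$.
\end{lem}

\begin{proof}
Let $\{i,i',i''\}=\{1,2,3\}$ and $\{a,b,c,c'\}=\{4,5,6,7\}$. The orthogonal projection of $e_{iab}$ to $\mcal S_0^\perp$ is $e_{iab}+\frac12(e_{i'i''c}+e_{i'i''c'})$. These $18$ vectors have square $-1$. The product of two distinct ones is $\frac12$ if they have the same index $i$ and their pairs $ab$ share an element. It is $1$ if they have different indices $i$ and their pairs are disjoint, and it is $0$ otherwise.

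On $\mcal M$, the linear function $t_{il}\mp d_l$ is represented by the following vector. Its matrix has $-\frac12$ in the position $(i,l)$, it has $\frac12$ in the other positions of row $i$ and column $l$, and zeros elsewhere; its coordinate $d_l$ is $\pm\frac12$, and the other two coordinates of $d$ vanish. These $18$ vectors span $\mcal M$, and evaluating the functions $t_{il}\mp d_l$ on them gives the same Gram matrix as above. Since both spaces are non-degenerate of dimension $8$, the first claim follows.

The triples not yet accounted for are the four triples $A\subseteq\{4,5,6,7\}$. By \eqref{equ:star}, for $x\in\mcal S_0^\perp$ each $2x_A$ is a sum of three of the numbers $t_{il}\pm d_l$. This gives the second claim.
\end{proof}

\section{The classification}\label{sec:classification}

We order triples by comparing their smallest, middle and largest elements. We denote by $[T_1,\dots,T_k]$ the set of triples which are smaller than or equal to one of the $T_j$ in this partial order. For instance, $[237]=\mcal S_0$. Since the weights are increasing, every triple in $[T]$ is light if $T$ is light.

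\begin{thm}\label{thm:yes}
The cone $\mcal C_{\mcal S}$ is finitely generated if $\mcal S$ is one of the sets
\begin{gather*}
[234]\cup\{567\},\qquad[246],\qquad[237,147],\qquad[237,156],\\
[237,345],\qquad[237,146,245],\qquad[167,236],\qquad[167,245].
\end{gather*}
\end{thm}

\begin{proof}
In Steps 1--4 we show that $q\geq0$ on $\mcal K_{\mcal S}$, which suffices by Lemma \ref{lem:yes}. Fix $x\in\mcal K_{\mcal S}$.\\[2mm]
{\em Step 1.}
Let $\mcal S=[234]\cup\{567\}$. This is the diagram $\widetilde D_4$ from Example \ref{exa:star} with $A=567$. By \eqref{equ:star}, the class $x$ is orthogonal to all $23$ roots in that example. Hence $x\in\R F$ and $q(x)=0$.\\[2mm]
{\em Step 2.}
Let $\mcal S=[246]$. In this step, $T$ denotes a triple in $\{1,\dots,6\}$, and $T'$ is its complement in that set. The $20$ roots $e_T$ form ten mutually orthogonal diagrams $A_2$, so their orthogonal complement is a line. The vector $\varpi_T=\frac13(2e_T+e_{T'})$ satisfies
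$$q(\varpi_T,e_T)=-1,\qquad q(\varpi_T,e_{T'})=0,\qquad q(\varpi_T)=-\tfrac23.$$
For $1\leq i<j\leq6$, the effective class $H=e_{ij7}+\sum_{T\cap\{i,j\}=\emptyset}\varpi_T$ is orthogonal to all $e_T$, and $q(H)=\frac23$. Therefore $H$ does not depend on $i$ and $j$. Setting $h=\frac32q(x,H)$, we have $x=hH-\sum x_T\varpi_T$, and the inequality $x_{ij7}\geq0$ becomes
\begin{equation}\label{equ:ij}
\sum_{T\cap\{i,j\}=\emptyset}x_T+\frac12\sum_{T\supseteq\{i,j\}}x_T\leq h.
\end{equation}

The number $x_T$ vanishes unless $T$ is one of $156$, $256$, $356$, $456$, $345$, $346$. No two of these triples are complementary, hence $q(x)=\frac23\big(h^2-\sum x_T^2\big)$. Set $a=\max\{x_{156},x_{256}\}$ and $v=x_{345}+x_{346}$. Then \eqref{equ:ij} gives
\begin{align*}
x_{156}+x_{256}&\leq h-v/2&&\text{from }ij=34,\\
x_{356}+x_{456}&\leq h-v&&\text{from }ij=12,\\
\max\{x_{356},x_{456}\}&\leq h-a&&\text{from }ij=13,14,23,24,\\
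\max\{x_{345},x_{346}\}&\leq h-a/2&&\text{from }ij=15,16,25,26.
\end{align*}
Therefore
$$\sum x_T^2\leq a(h-v/2)+(h-a)(h-v)+(h-a/2)v=h^2,$$
and $q(x)\geq0$.\\[2mm]
{\em Step 3.}
Let $\mcal S=[237,147]$ or $\mcal S=[237,156]$. We use the coordinates from Lemma \ref{lem:magic}. In both cases $t_{1l}=|d_l|$ for all $l$, so $t_{il}\geq t_{1l}$ for all $i$ and $l$. The rows of $t$ have the same sum, hence they are equal. Thus $t_{il}=|d_l|=\sigma/3$, and $q(x)=0$.\\[2mm]
{\em Step 4.}
Let $\mcal S=[237,345]$. If $\sigma=0$, then $x=0$, so we may assume that $\sigma=3$. Then $t_{i5}=d_5=1$, $t_{i6}=1+s_i$ and $t_{i7}=1-s_i$, where $\sum s_i=0$. Set $\mu=-\min s_i$ and $\nu=\max s_i$. We have $\mu,\nu\in[0,1]$, $|d_6|\leq1-\mu$ and $|d_7|\leq1-\nu$. The inequality $\sum(s_i+\mu)(\nu-s_i)\geq0$ gives $\sum s_i^2\leq3\mu\nu$. By \eqref{equ:magic},
$$\tfrac32q(x)=6-2\sum s_i^2-3d_6^2-3d_7^2\geq3(\mu+\nu)(2-\mu-\nu)\geq0.$$
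{\em Step 5.}
Let $\mcal S=[237,146,245]$. Here we need two more effective classes. Consider the three octagons in the odd graph with the classes
\begin{align*}
O_1&=e_{145}+e_{167}+e_{146}+e_{157}+\textstyle\sum_{k=4}^7e_{23k},\\
O_2&=e_{245}+e_{267}+e_{247}+e_{256}+\textstyle\sum_{k=4}^7e_{13k},\\
O_3&=e_{346}+e_{357}+e_{347}+e_{356}+\textstyle\sum_{k=4}^7e_{12k},
\end{align*}
and set $r_1=O_1+O_2-e_{367}$ and $r_2=O_1+O_3-e_{257}$. We have $q(O_i)=0$ and $q(O_1,O_2)=q(O_1,O_3)=2$. The root $e_{367}$ has product $1$ with $O_1$ and $O_2$, and the root $e_{257}$ has product $1$ with $O_1$ and $O_3$. Hence $r_1$ and $r_2$ are roots. Since $q(r_j,\eta)>0$, they belong to $\Eff(Y)$ by Theorem \ref{thm:HK}(4).

Assume that $q(x,r_1)\geq0$ and $q(x,r_2)\geq0$. As $x_{145}=x_{245}=x_{146}=0$, there are numbers $a,b\geq0$ and $c$ such that $d_5=a$, $d_6=b$ and
$$t=\begin{pmatrix}a&b&\sigma-a-b\\a&\sigma-c&c-a\\\sigma-2a&c-b&2a+b-c\end{pmatrix}.$$
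Set $\alpha=3a$ and $\beta=b+c$. Then
$$x_{345}=\sigma-\alpha,\quad x_{246}=\sigma-\beta,\quad q(x,r_1)=\alpha+2\beta-\sigma,\quad q(x,r_2)=2\alpha+\beta-\sigma.$$
With $m=\max\{\alpha,\beta\}$, it follows that
\begin{equation}\label{equ:interval}
m\leq\sigma\leq2(\alpha+\beta)-m.
\end{equation}

Let $x'\in\mcal S^\perp$ be obtained from $x$ by replacing $\sigma$ with $m$, while keeping $a$, $b$, $c$ and $d_7$ fixed. Only the entries $t_{35}$, $t_{26}$ and $t_{17}$ change. They become $m-2a\geq a$, $m-c\geq b$ and $m-a-b\geq c-a\geq|d_7|$, so $x'\in\mcal K_{\mcal S}$ by Lemma \ref{lem:magic}. Moreover, $x'_{345}=0$ or $x'_{246}=0$. Hence $x'$ belongs to $\mcal K_{[237,345]}$ or to $\mcal K_{[246]}$, and $q(x')\geq0$ by Step 4 or Step 2. Finally, \eqref{equ:magic} and \eqref{equ:interval} give
$$\tfrac32\big(q(x)-q(x')\big)=(\sigma-m)\big(2(\alpha+\beta)-m-\sigma\big)\geq0,$$
and Lemma \ref{lem:yes} applies.\\[2mm]
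{\em Step 6.}
Let $\mcal S=[167,236]$ or $\mcal S=[167,245]$. Both sets contain the diagram
\begin{equation}\label{equ:D6}
\Gamma=\{156,157,234,167,235,146,147\}
\end{equation}
of type $\widetilde D_6$. Each also contains a triple $T\notin\Gamma$ joined to $\Gamma$, namely $236$ or $245$. Then $F_\Gamma+\varepsilon e_T\in\langle\mcal S\rangle$ has positive square for $0<\varepsilon\ll1$, so it is big. Hence $\mcal C_{\mcal S}$ is the whole space.
\end{proof}

\begin{thm}\label{thm:no}
The cone $\mcal C_{\mcal S}$ is not finitely generated if $\mcal S$ is one of the sets
$$[167,235],\qquad[157,236,345],\qquad[237,146],\qquad[237,245].$$
\end{thm}

\begin{proof}
In each case we find a class $F$ to which Lemma \ref{lem:no} applies.\\[2mm]
{\em Step 1.}
We start with a remark on discriminants. Let $F=F_\Gamma$, and let $F_0$ be the primitive vector of $\Pic(Y)$ on the ray $\R_+F$. Since the discriminant of $\Pic(Y)$ is squarefree, some class has product $1$ with $F_0$. Therefore $L=(F^\perp\cap\Pic(Y))/\Z F_0$ is a negative definite even lattice of rank $19$ and discriminant $6$. The exceptional roots orthogonal to $F$ generate a root lattice $R\subseteq L$. If they span $F^\perp$, then $R$ has rank $19$, and its discriminant is divisible by $3$. We exclude this in Steps 2 and 3.\\[2mm]
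{\em Step 2.}
Let $\mcal S=[167,235]$, and let $\Gamma$ be the diagram \eqref{equ:D6}. The sets
$$\{127,137,456,123,457,126,136\}\quad\text{and}\quad\{134,135,267,145,367,124,125\}$$
are two more diagrams $\widetilde D_6$, and there are no edges between the three diagrams. Their union contains $\mcal S$, which consists of $234$, $235$ and all triples containing $1$. Thus $F=F_\Gamma\in\mcal S^\perp$. By properties (ii) and (iii) from Section \ref{sec:criteria}, we have $R=D_6^{\oplus3}\oplus R'$ for a root lattice $R'$. If $R$ has rank $19$, then $R'=A_1$, and the discriminant of $R$ is a power of $2$. We conclude by Step 1.\\[2mm]
{\em Step 3.}
Let $\mcal S=[157,236,345]$. It consists of $234$, $235$, $236$, $245$, $345$, and all triples containing $1$ except $167$. Let $\Gamma$ be the path
$$156,\ 234,\ 157,\ 236,\ 147,\ 235,\ 146$$
with the vertex $145$ attached to $236$, and let $\Gamma'$ be the path
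$$136,\ 245,\ 137,\ 456,\ 127,\ 345,\ 126$$
with the vertex $123$ attached to $456$. These are diagrams $\widetilde E_7$ with no edges between them. The triples in $\mcal S\setminus(\Gamma\cup\Gamma')$ are $124$, $125$, $134$ and $135$, and they are joined neither to each other nor to $\Gamma\cup\Gamma'$. Thus $F=F_\Gamma\in\mcal S^\perp$, and $R=E_7^{\oplus2}\oplus R'$, where $R'$ contains the four pairwise orthogonal roots given by these triples. The transpositions $(2\,3)$ and $(4\,5)$ preserve $\Gamma$ and $\Gamma'$. They lift to birational self-maps of $Y$, hence they act on $R'$, and the group they generate permutes the four roots transitively.

Assume that $R'$ has rank $5$ and discriminant divisible by $3$. Then $R'$ has an irreducible summand $A_5$ or $A_2$. The lattice $A_5$ contains at most three pairwise orthogonal roots, and $A_2$ contains at most one. The only root lattice of rank $3$ with three pairwise orthogonal roots is $A_1^{\oplus3}$. Hence $R'=A_2\oplus A_1^{\oplus3}$, and exactly one of our four roots lies in $A_2$. This contradicts transitivity, and we conclude by Step 1.\\[2mm]
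{\em Step 4.}
Let $\mcal S=[237,146]=\mcal S_0\cup\{145,146\}$, and let $F=O_1$ be the class from Step 5 of the previous proof. The octagon defining $O_1$, the two diagrams $\widetilde D_5$
$$\{135,136,247,356,124,127\}\quad\text{and}\quad\{134,137,256,347,125,126\},$$
and the vertex $123$ have no edges between them. Let $\mcal V$ be the set of these $21$ triples. Then $\mcal S\subseteq\mcal V$, and $\langle\mcal V\rangle\subseteq F^\perp$ has dimension $1+7+5+5+1=19$. It suffices to show that every exceptional root $r\in F^\perp$ lies in $\langle\mcal V\rangle$.

By (ii) and (iii), we may assume that $r_T=0$ for all $T\in\mcal V\setminus\{123\}$. Set $j=r_{123}$ and $x=r+\frac j2e_{123}$. Then $x\in\mcal V^\perp\subseteq\mcal S_0^\perp$ and $q(x)=-2+j^2/2$. In the coordinates of Lemma \ref{lem:magic}, we have $d=0$ and
$$t=\begin{pmatrix}0&0&s+s'\\s&s'&0\\s'&s&0\end{pmatrix},$$
where $s=r_{245}$ and $s'=r_{246}$ are integers. Hence $q(x)=-\frac23(s-s')^2$ by \eqref{equ:magic}, and
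$$3j^2+4(s-s')^2=12.$$
This forces $s=s'$. Thus $x$ is an isotropic vector in $F^\perp$, so $x\in\R F$ and $r\in\langle\mcal V\rangle$.

This argument shows that $\mcal C_{\mcal V}$ is not finitely generated. The permutation $(1\,3)(5\,7)$ takes the remaining set $[237,245]=\mcal S_0\cup\{145,245\}$ to $\mcal S_0\cup\{347,247\}\subseteq\mcal V$, which completes the proof.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mcal S$ be the set of triples $T$ such that $T$ or $T^c$ is light. By Corollary \ref{cor:reduction}, we need to decide when $\mcal C_{\mcal S}$ is finitely generated. If one of the conditions (1)--(5) holds, then $\mcal S$ contains one of the sets in Theorem \ref{thm:yes}.

Assume that none of them holds. As (1) fails, no set of four markings is light, so $\mcal S$ is the set of light triples. As (2) fails, we have $246\notin\mcal S$. There are three cases.

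If $167\in\mcal S$, then $236$ and $245$ are not in $\mcal S$, hence $\mcal S\subseteq[167,235]$.

If $237\in\mcal S$, then $147$, $156$ and $345$ are not in $\mcal S$, hence $\mcal S\subseteq\mcal S_0\cup\{145,146,245\}$. Since (4) fails, $\mcal S$ is contained in $[237,146]$ or in $[237,245]$.

If neither $167$ nor $237$ is in $\mcal S$, then $\mcal S\subseteq[157,236,345]$.

In each case, $\mcal C_{\mcal S}$ is not finitely generated by Theorem \ref{thm:no}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LM}]
The Mori dream property passes to the target of a surjective morphism of $\Q$-factorial varieties by \cite{Oka16}. This settles the case $n\leq6$, where $\M_{0,n}$ is of Fano type.

If $n=7$, no triple containing $6$ or $7$ is light, so only condition (1) in Theorem \ref{thm:main} can hold. If $1235$ is light, then $\mcal S$ contains the diagram $[234]\cup\{567\}$ of type $\widetilde D_4$, and also the triple $467$, which is joined to it. Then $\M_{0,w}$ is of Fano type by Theorem \ref{thm:fano}. If $1235$ is not light, then $\mcal S\subseteq[345]\cup\{567\}$. This graph is the disjoint union of $\widetilde D_4$ and six isolated vertices, so $\M_{0,w}$ is not of Fano type.

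Let $n\geq8$. If $w_1+\dots+w_{n-2}\leq1$, then $\M_{0,w}=\LM_n$ is toric. Otherwise, scale these $n-2$ weights down until their sum is only slightly larger than $1$. The corresponding Hassett space is $\Bl_e\LM_n$, and $\M_{0,w}$ maps onto it. If $\Bl_e\LM_n$ were a Mori Dream Space, then so would be $\M_{0,n-1}$ by \cite[Theorem 1.1]{CT15}, and hence also $\M_{0,7}$. This contradicts \cite{Bra26}.

Finally, $\Bl_e\LM_7$ corresponds to the weights $(\frac14,\frac14,\frac14,\frac14,\frac14,1,1)$, so it is of Fano type.
\end{proof}

\begin{exa}
The space with the weights $(\frac13,\frac13,\frac13,\frac13,\frac13,\frac13,1)$, which was studied in \cite{DJ22}, is a Mori Dream Space by Theorem \ref{thm:main}(2). It is not of Fano type, since its graph consists of ten disjoint edges. The space with the weights $(\frac13,\frac13,\frac13,\frac13,\frac13,1,1)$, which lies between $\M_{0,7}$ and $\Bl_e\LM_7$, is not a Mori Dream Space. The weights $\frac1{50}(9,11,13,18,20,22,25)$ satisfy condition (4) of Theorem \ref{thm:main} and none of the others.
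\end{exa}

\begin{rem}\label{rem:direct}
On $Z=\Bl_e\LM_7$ one can write down a boundary explicitly. Below, the indices $i,j,k$ lie in $\{1,\dots,5\}$. Set $m_{ij}=-1$, $m_{i6}=m_{i7}=2$ and $m_{67}=-10$. These exponents add up to zero at every marking, so $u=\prod_{a<b}(z_a-z_b)^{m_{ab}}$ is a unit on $M_{0,7}$, where the $z_a$ are the marked points. Its order along $B_I$ is $\sum_{\{a,b\}\subseteq I}m_{ab}$. Thus the divisor $\Delta=\frac13B+\frac1{48}\ddiv u$ satisfies $K_X+\Delta\sim_\Q0$, and it has the following coefficients:
$$\begin{array}{c|c|c|c|c|c}
B_{ij}&B_{i6},\,B_{i7}&B_{67}&B_{ij6},\,B_{ij7}&B_{ijk}&B_{i67}\\\hline
5/16&3/8&1/8&1/16&-1/16&-1/8
\end{array}$$
The components with negative coefficients are exactly those contracted by $X\lto Z$. Hence the pushforward of $\Delta$ is a klt boundary on $Z$ whose components span $N^1(Z)_\R$, and $Z$ is of Fano type by Lemma \ref{lem:CY}(1).
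\end{rem}

\end{document}
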